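# Bounded Gaussian phase-space trajectories for interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Gaussian operator representation of bosons can be made exact for nonlinear dynamics, with no assumption about boundary terms. The result covers any quadratic master equation together with any density-density interaction. The usual white noise is replaced by a non-Gaussian noise that has the same analytic moments but a confined imaginary part. With net damping and an interaction below an explicit threshold, all trajectories have unit weight and are bounded uniformly in time and in the number of modes. Strong hopping, driving, squeezing and thermal noise are allowed. Correlation functions can then be computed classically in polynomial time. For interactions of any strength, the construction gives bounded weights on every finite time interval.

## I. INTRODUCTION

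This paper turns the Gaussian operator expansion of Corney and Drummond [1] into an unconditional stochastic method for interacting bosons. In that expansion, a density matrix is an average of non-Hermitian Gaussian operators, whose displacements and covariances are both phase-space variables. Quadratic master equations move these variables deterministically. Cubic and quartic terms were mapped in Ref. [1] to a diffusion, on the assumption that boundary terms vanish in some gauge, and with no bound on the sampling error.

We remove this assumption for all density-density interactions, which include the Kerr, cross-Kerr and Bose-Hubbard models. For weak interactions and net damping we also remove the weights. Each trajectory then stays in a bounded region whose size depends on neither the time nor the number of modes.

The obstacle in the usual approach is the noise. An interaction acts on a Gaussian operator as a random phase driven by complex white noise, whose imaginary part is a random gain. This gain is unbounded, so rare trajectories travel arbitrarily far. However, physical averages depend only on the *analytic* moments of the noise. We construct a noise with these moments whose gain is bounded with certainty.

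Boundary terms have long been recognized as the main limitation of the positive-$P$ representation [2,3]. Stochastic gauges [4,5] suppress them in many examples, and recent work uses neural gauges [6] or symmetry projections [7] to narrow the distribution further. Damping is found numerically to stabilize large driven lattices [8]. For closed $N$-particle systems, stochastic Hartree states give a finite variance, with a bound exponential in $Nt$ [9].

Other methods give rigorous efficiency results in restricted regimes. González-García *et al.* [10] sample the state efficiently when both loss and incoherent gain exceed twice the inter-site coupling. Kuo *et al.* [11] treat steady states in which incoherent pumping dominates squeezing, with a Kerr strength that is inverse polynomial in the system size. The present result needs no pumping, allows hopping much stronger than the loss, and has an interaction threshold independent of system size.

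The noise construction also has a history. The real-time Fresnel weight is not a finite measure on real paths [12], but it can be sampled on complex paths [13,14] whose imaginary parts are unbounded. Salcedo [15] represented complex weights in one variable by probabilities on two lines parallel to the real axis. We combine such a representation with the Lévy-Ciesielski expansion of Brownian motion [16]. Expansions of single Kerr gates in phase shifts appear in Ref. [17].

Section II gives the operator basis and identities, and Section III constructs the noise. Section IV gives the phase-space equations, Eq. (4.1), and the main result, Theorem (I). Examples follow in Section V. The supporting estimates are proved in the Appendices.

## II. THE GAUSSIAN REPRESENTATION

### A. Operator basis

Let $\hat a=(\hat a_1,\dots,\hat a_M,\hat a_1^\dagger,\dots,\hat a_M^\dagger)^T$, and let $X$ be the matrix that exchanges its two halves. We write $\hat n_j=\hat a_j^\dagger\hat a_j$ and $\hat N=\sum_j\hat n_j$, and set $\hbar=1$. The unit-trace Gaussian operators of Ref. [1] are

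$$\hat\Lambda=(\det\sigma)^{-1/2}:\exp\left[-\tfrac12(\hat a-\alpha)^TX\sigma^{-1}(\hat a-\alpha)\right]:\,,\tag{2.1}$$

where $\alpha\in\mathbb C^{2M}$ and $X\sigma$ is complex symmetric. Their normally ordered moments obey Wick's rule, with means $\alpha$ and contractions $\sigma^NX$, where $\sigma^N=\sigma-I$. In particular,

$$\nu_j\equiv\mathrm{Tr}[\hat n_j\hat\Lambda]=\sigma^N_{jj}+\alpha_j\alpha_{j+M}.\tag{2.2}$$

We use the coordinates $\vec\lambda=(Z,b)$, with $Z=I-\sigma^{-1}$ and $b=\sigma^{-1}\alpha$. These are the coefficients of the Bargmann kernel [18]:

$$\langle0|e^{\sum z_j\hat a_j}\hat\Lambda\,e^{\sum z_j'\hat a_j^\dagger}|0\rangle=v(\vec\lambda)\exp\left[\tfrac12u^TXZu+u^TXb\right].\tag{2.3}$$

Here $u=(z',z)$, and $v=\det(I-Z)^{1/2}e^{-\alpha^TXb/2}$ is the vacuum matrix element.

Our phase space is $\|Z\|<1$, in operator norm. It contains every Gaussian state, since such states have $\sigma>I/2$. The kernel remains square integrable against $e^{-|u|^2}$ after a small dilation of $u$. The number-state elements of $\hat\Lambda$ therefore decay exponentially, uniformly on compact subsets of phase space. It follows that $\hat\Lambda$ is analytic in $\vec\lambda$ in each of the Hilbert-Schmidt norms

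$$\|(\hat N+1)^k\hat\Lambda(\hat N+1)^k\|_2,\qquad k=0,1,\dots\tag{2.4}$$

### B. Master equation

We treat

$$\frac{\partial\hat\rho}{\partial t}=\mathcal L\hat\rho=\mathcal L_0\hat\rho-\frac i2\sum_{ij}V_{ij}[\hat n_i\hat n_j,\hat\rho].\tag{2.5}$$

Here $\mathcal L_0$ is any Lindblad generator with a Hamiltonian of degree at most two and linear jump operators. The matrix $V$ is real and symmetric, with any sign or range, and its strength is $U=\max_i\sum_j|V_{ij}|$. Appendix C shows that Eq. (2.5) has a unique solution with finite norms (2.4), which is the limit of the number-truncated dynamics.

The result we take from Ref. [1] is that $\mathcal L_0$ acts on $\hat\Lambda$ as the drift

$$\dot\alpha=E\alpha+f,\qquad\dot\sigma^N=E\sigma^N+\sigma^NE^\dagger+D,\tag{2.6}$$

with $D$ Hermitian. These are the standard moment equations for Gaussian states, continued analytically. Define

$$\Gamma=-E-E^\dagger,\quad C=D+\Gamma,\quad S=C+D,\quad K=E-D.\tag{2.7}$$

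Then $K+K^\dagger=-S$. The matrix $\Gamma$ is the net damping. The matrix $S/2$ is the diffusion term for the Wigner covariance $\sigma-I/2$, so $S\ge0$.

For example, take the Hamiltonian $\sum\omega_{ij}\hat a_i^\dagger\hat a_j+\frac i2\sum(\chi_{ij}\hat a_i^\dagger\hat a_j^\dagger-\text{h.c.})$, with loss and gain rate matrices $L$ and $G$. Then

$$\Gamma=\begin{bmatrix}L-G&-2\chi\\-2\chi^*&(L-G)^T\end{bmatrix},\qquad D=\begin{bmatrix}G&\chi\\\chi^*&G^T\end{bmatrix},\tag{2.8}$$

while $S=\mathrm{diag}(L+G,(L+G)^T)$ and $K=\mathrm{diag}(-i\omega,i\omega^T)-S/2$.

### C. Operator identities

In the new coordinates, Eq. (2.6) reads

$$\dot Z=D+KZ+ZK^\dagger+ZCZ,\qquad\dot b=(K+ZC)b+(I-Z)f.\tag{2.9}$$

For $\xi,\xi'\in\mathbb C^M$, define $\Theta=\mathrm{diag}(-\xi,\xi')$ and $\Theta'=\mathrm{diag}(-\xi',\xi)$. Equation (2.3) gives the phase identity

$$e^{-i\xi\cdot\hat n}\,\hat\Lambda(Z,b)\,e^{i\xi'\cdot\hat n}\;\propto\;\hat\Lambda\big(e^{i\Theta}Ze^{-i\Theta'},\,e^{i\Theta}b\big).\tag{2.10}$$

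The multiplication on the left leaves the vacuum matrix element unchanged. Real phases leave $\|Z\|$ and $|b|$ unchanged, however large they are. Only the imaginary parts need to be controlled.

## III. CONFINED NOISE

### A. A single variable

Let $\varphi(z)=(2\pi i)^{-1/2}e^{iz^2/2}$. Let $\mathcal C_a$ run horizontally from $-\infty-ia$ to $-ia$, vertically to $ia$, and horizontally to $ia+\infty$. Since $|\varphi(x+iy)|=(2\pi)^{-1/2}e^{-xy}$, the measure $\varphi\,dz$ has finite total variation on $\mathcal C_a$. Rotating the contour to $e^{i\pi/4}\mathbb R$ gives

$$\int_{\mathcal C_a}\varphi(z)e^{ikz}dz=e^{-ik^2/2},\qquad k\in\mathbb R.\tag{3.1}$$

In a wider strip, this complex measure can be replaced by a probability. Set $\psi(z)=\tanh(\pi z/24)$ and

$$P(\vartheta)=1+2\,\mathrm{Re}\int_{\mathcal C_1}\frac{\varphi(z)\psi(z)}{e^{i\vartheta}-\psi(z)}\,dz.\tag{3.2}$$

Draw $\vartheta$ with density $P/2\pi$, and put $g=(12/\pi)\ln[i\cot(\vartheta/2)]$. Lemma (A1) shows that $1/4\le P\le7/4$, and that

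$$\mathrm{Im}\,g=\pm6,\qquad\langle e^{ikg}\rangle=e^{-ik^2/2}.\tag{3.3}$$

The real part of $g$ has exponential tails, because $P$ is bounded.

### B. Noise paths

Let $s_n(t)$ be the integrals of the Haar basis on $[0,1]$. They consist of the function $t$ and, at each level $j\ge0$, $2^j$ disjoint tents of height $2^{-j/2-1}$. With independent copies $g_n$ of $g$, define

$$W(t)=\sum_ng_ns_n(t).\tag{3.4}$$

The supremum of level $j$ has $L^3$ norm at most $2^{-j/2-1}2^{j/3}\langle|g|^3\rangle^{1/3}$. The series therefore converges uniformly, almost surely and in $L^3$. Summing the heights gives the essential bound

$$|\mathrm{Im}\,W(t)|\le6\Big(1+\sum_{j\ge0}2^{-j/2-1}\Big)<\frac{50}3.\tag{3.5}$$

For a real step function $k(t)$, Parseval's identity and dominated convergence give $\langle\exp(i\int k\,dW)\rangle=\exp(-\frac i2\int k^2dt)$.

### C. Noise fields

Let $B=(UI+V)^{1/2}$, defined by the binomial series in $V/U$. Its absolute row sums are at most $2\sqrt U$, since $\sum_k|\binom{1/2}k|=2$. A noise *block* of duration $h$ is

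$$\xi(t)=\sqrt h\left[B\,\mathbf W(t/h)+\sqrt U\,\widetilde{\mathbf W}(t/h)^*\right],\qquad0\le t\le h,\tag{3.6}$$

where $\mathbf W$ and $\widetilde{\mathbf W}$ each contain $M$ independent copies of $W$. Within a block, $|\mathrm{Im}\,\xi_j|\le50\sqrt{Uh}$.

We join independent blocks of duration $\tau$ continuously, and take $\xi'$ to be the complex conjugate of an independent copy of $\xi$. For real vector-valued step functions $k$ and $k'$,

$$\Big\langle e^{i\int(k\cdot d\xi+k'\cdot d\xi')}\Big\rangle=e^{-\frac i2\int(k\cdot Vk-k'\cdot Vk')dt}.\tag{3.7}$$

This is the transform of the usual complex white noise. It does not depend on the block durations.

Define the *width* of a continuous path $(\xi,\xi')$, starting at zero, as the infimum of those $\delta$ for which every component of its imaginary part can be written

$$\eta(t)+\zeta(t),\qquad\eta(0)=0,\quad|\eta|\le\delta,\quad|\dot\zeta|\le\delta/\tau.\tag{3.8}$$

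The width is a real seminorm, bounded by the supremum norm. Piecewise linear interpolation does not increase it. Taking $\zeta$ to interpolate between block ends shows that our noise has width at most $100\sqrt{U\tau}$.

## IV. TIME EVOLUTION

### A. Phase-space equations

Let $\Phi=\mathrm{diag}(-V\nu,V\nu)$ be the Hartree potential, with $\nu$ given by Eq. (2.2). The equations to be sampled are

$$\boxed{\begin{aligned}dZ&=\big(D+KZ+ZK^\dagger+ZCZ+i[\Phi,Z]\big)dt+i\,d\Theta\,Z-iZ\,d\Theta',\\db&=\big((K+ZC+i\Phi)b+(I-Z)f\big)dt+i\,d\Theta\,b.\end{aligned}}\tag{4.1}$$

No stochastic calculus is needed to define them. The substitution $Z=e^{i\Theta}\tilde Ze^{-i\Theta'}$, $b=e^{i\Theta}\tilde b$ gives ordinary differential equations for every continuous noise path. If $D=0$ and $Z(0)=0$, they reduce to the Stratonovich positive-$P$ equations, driven by the new noise.

### B. Norms and constants

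To handle extended driven systems, we use spatial weighting in the manner of Combes and Thomas [19]. Choose a finite family of *profiles* $w=\mathrm{diag}(w_1,\dots,w_M,w_1,\dots,w_M)$, with $0<w_j\le1$, such that each mode has $w_j=1$ for some profile. The single profile $w=I$ is allowed. Set

$$\|A\|_*=\max_w\|wAw^{-1}\|,\qquad\|b\|_*=\max_w|wb|.\tag{4.2}$$

These norms are submultiplicative and bound every entry. Also $\|Z\|\le\|Z\|_*$. Indeed, symmetry of $XZ$ gives $\|w^{-1}Zw\|=\|wZw^{-1}\|$, and the three-lines theorem applies to $w^zZw^{-z}$.

Let $\hat\rho(0)$ be a probabilistic mixture of Gaussian operators with $\|Z\|_*\le r_0<1$ and $\|b\|_*\le R_0$. Choose $\kappa$ and $J$ with

$$\kappa\ge\|C\|+\|D\|,\qquad J\ge\max\Big(\kappa,\sum_A\|A\|_*\Big),$$

and put

$$\Delta=\sum_A\max_w\|wAw^{-1}-A\|.\tag{4.3}$$

Both sums run over $A=K,K^\dagger,C,D$. Write $\theta_0=(1-r_0^2)/2$ and $F=\|f\|_*+c$, with $c$ defined below. There are two cases.

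**(a) Net damping, all $t\ge0$.** Suppose $\Gamma\ge\gamma$ and $S\ge\gamma$ for some $\gamma>0$. For Eq. (2.8), the first condition implies the second. Set

$$\theta=\min\Big(\theta_0,\frac{\gamma^2}{32\kappa^2}\Big),\qquad c=\frac{\theta\gamma}6,\qquad R^2=\frac{R_0^2}\theta+\frac{F^2}{c^2}.\tag{4.4}$$

**(b) Any $\mathcal L_0$, $0\le t\le T$.** Take $\kappa\ge1/T$, and set

$$\theta=\theta_0e^{-2\kappa T},\qquad c=\frac{\theta\kappa}4,\qquad R^2=\frac{2R_0^2}{\theta_0}+\frac{12F^2T}c.\tag{4.5}$$

In both cases, let $\tau=1/J$, $\delta=c/(64J)$ and $\bar\nu=5/\theta+18R^2/\theta^2$. The interaction threshold is

$$U_c=\min\Big(\frac{c^2}{2\times10^8J},\ \frac c{32\bar\nu}\Big).\tag{4.6}$$

The mode number $M$ does not appear in these formulas. In case (a), neither does the time.

### C. Exact evolution with unit weights

**Theorem (I).** In case (a) or (b), suppose that $\Delta\le c/16$ and $U\le U_c$. Then almost every solution of Eq. (4.1) exists throughout the time interval, and

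$$\boxed{\hat\rho(t)=\big\langle\hat\Lambda(\vec\lambda(t))\big\rangle,\qquad\|Z\|_*\le1-\frac\theta5,\quad\|\sigma\|_*\le\frac5\theta,\quad\|\alpha\|_*\le\frac{6R}\theta.}\tag{4.7}$$

**Proof:** By Eq. (4.6), the noise has width at most $100\sqrt{U/J}\le\delta/2$. Lemma (B) proves existence and the bounds for *every* path of width below $\delta$. The solution is thus a bounded, continuous, analytic functional on that set of paths. By Lemma (A2), its averages depend only on the transform (3.7). We may therefore change the block structure of the noise.

To differentiate the average at time $t$, use full blocks, then a shorter block ending at $t$, and then an independent block of small duration $h$. This noise also has width at most $\delta/2$. Let $\xi_h,\xi_h'$ be the increments over the last block, and let $m_h$ be the largest excursion within it. The increments are independent with zero mean, and

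$$\langle\xi_h\xi_h^T\rangle=iVh,\qquad\langle\xi_h'\xi_h'^T\rangle=-iVh,\qquad\langle m_h^3\rangle=O(h^{3/2}).\tag{4.8}$$

Denote the drift in Eq. (4.1) by $\vec A$, and the linear phase map in Eq. (2.10) by $\mathcal P$. Integrating the equation for $(\tilde Z,\tilde b)$ from $\vec\lambda=\vec\lambda(t)$ gives

$$\vec\lambda(t+h)=\mathcal P(\xi_h,\xi_h')\big[\vec\lambda+h\vec A(\vec\lambda)+O(h^2+hm_h)\big].$$

All trajectories lie in a compact subset of phase space that is invariant under real phases, and the imaginary increments are $O(\sqrt h)$. The derivatives of $\hat\Lambda\circ\mathcal P$ are therefore uniformly bounded in each norm (2.4). Taylor expansion and averaging over the last block give

$$\langle\hat\Lambda(\vec\lambda(t+h))\rangle_h-\hat\Lambda=h\Big[\vec A\cdot\vec\partial\hat\Lambda+\frac i2\sum_{ij}V_{ij}\big(\partial_{\xi_i}\partial_{\xi_j}-\partial_{\xi_i'}\partial_{\xi_j'}\big)\hat\Lambda\Big]+O(h^{3/2}).\tag{4.9}$$

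The phase derivatives act on the left side of Eq. (2.10), divided by its trace. At zero phase,

$$\partial_{\xi_i}\partial_{\xi_j}\hat\Lambda=\big(-\hat n_i\hat n_j+\nu_j\hat n_i+\nu_i\hat n_j+\mathrm{Tr}[\hat n_i\hat n_j\hat\Lambda]-2\nu_i\nu_j\big)\hat\Lambda.$$

The primed derivatives give the same factor acting from the right. The scalar terms cancel, so the sum in Eq. (4.9), with its prefactor, equals

$$-\frac i2\sum_{ij}V_{ij}[\hat n_i\hat n_j,\hat\Lambda]+i\sum_j(V\nu)_j[\hat n_j,\hat\Lambda].$$

By Eqs. (2.9) and (2.10), the drift term is $\mathcal L_0\hat\Lambda-i\sum_j(V\nu)_j[\hat n_j,\hat\Lambda]$. The bracket in Eq. (4.9) is therefore $\mathcal L\hat\Lambda$.

Averaging over the earlier blocks shows that the continuous function $\langle\hat\Lambda\rangle$ has the continuous right derivative $\mathcal L\langle\hat\Lambda\rangle$. It thus solves Eq. (2.5), and it equals $\hat\rho(t)$ by Lemma (C). ∎

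The proof uses no partial integration over phase space, so no boundary terms arise.

### D. Expectation values and cost

A normally ordered product of $k$ mode operators has at most $\binom k{2j}k^j$ Wick terms with $j$ contractions. By Eq. (4.7), its estimator on every trajectory is bounded by

$$O_k=\big(6R/\theta+\sqrt{5k/\theta}\big)^k.\tag{4.10}$$

**Theorem (II).** Assume the hypotheses of Theorem (I), and that the initial point can be sampled. Any normally ordered moment of order $k$ can be estimated to additive accuracy $\epsilon$, with failure probability below $p_f$, from

$$O\big(O_k^2\,\epsilon^{-2}\ln(1/p_f)\big)$$

trajectories. At fixed $k$ and fixed constants of Section IV B, each trajectory needs an expected number of arithmetic operations polynomial in $M$, $t$ and $1/\epsilon$.

**Proof:** Appendix D computes trajectories at this cost, with bias below $\epsilon/2$ and with the bound (4.10) preserved. Hoeffding's inequality [20] gives the number of trajectories. ∎

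### E. Interactions of arbitrary strength

Above the threshold, we can make the noise narrower at the price of a weight.

**Theorem (III).** Let $\mathcal L_0$, $V$ and $T$ be arbitrary. Let $\hat\rho(0)$ be a mixture of Gaussian operators from a compact subset of phase space. Then $\hat\rho(t)=\langle\Omega\hat\Lambda(\vec\lambda)\rangle$ for $0\le t\le T$, where $\Omega$ is bounded and $\vec\lambda$ remains in a fixed compact subset of phase space. The trajectories obey Eq. (4.1) with $\Phi$ omitted.

**Proof:** Use case (b) with the single profile $I$. Without $\Phi$, Lemma (B) needs no condition on $U$. Define

$$\Omega(t)=\frac{v(\vec\lambda(0))}{v(\vec\lambda(t))}\exp\int_0^t\vec A\cdot\vec\partial\ln v\;dt'.\tag{4.11}$$

Since $v$ is analytic and nonzero, $\Omega$ is bounded and analytic on paths of width below $\delta$. The drift leaves $\Omega$ constant, while the noise leaves $\Omega v$ constant. Hence the drift acts on $\Omega\hat\Lambda$ as $\mathcal L_0$, and the noise acts as the unnormalized multiplication in Eq. (2.10).

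Now take a single block of duration $T$, and put $a=\delta/(24\sqrt{UT})$. Choose $j_0$ with $6\sum_{j\ge j_0}2^{-j/2-1}\le a$. In Eq. (3.4), give the linear term and all levels $j<j_0$ the complex measure $\varphi\,dz$ on $\mathcal C_a$. Conjugate the measure whenever a path is conjugated.

Only finitely many coefficients have changed, so the path measure has finite total variation. It still satisfies Eq. (3.7). It also has $|\mathrm{Im}\,W|\le4a$, and hence width at most $\delta/2$.

Repeat the proof of Theorem (I), with $\Omega v$ as one more coordinate. Use a block of this kind of duration $t$, followed by an ordinary block of small duration $h$. Lemma (A2) applies to complex measures. The second derivatives in Eq. (4.9) now give the interaction commutator directly, so the integral of $\Omega\hat\Lambda$ is $\hat\rho(t)$. Finally, absorb the phase and total variation of the path measure into $\Omega$. ∎

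The bound on $\Omega$ can be exponentially large in $M$. Theorem (III) gives exactness and finite variance, but does not give efficiency.

### F. Comparison with other methods

Table I summarizes the guarantees. References [10,11] address photon-number sampling, which is a different task from the moment estimation treated here.

| Method | Regime | Guarantee |
|---|---|---|
| Gaussian or gauge $P$, white noise [1,5] | Cubic and quartic terms | Exact if boundary terms vanish |
| Positive $P$, neural gauges [6,8] | Damped lattices | Numerical evidence |
| Stochastic Hartree states [9] | Closed, $N$ particles | Variance bound exponential in $Nt$ |
| Separable evolution [10] | Loss and gain above hopping, any $U$ | Polynomial-time sampling |
| Perturbed steady state [11] | Pumping above squeezing, inverse-polynomial $U$ | Polynomial-time sampling |
| Theorems (I), (II) | Net damping, any hopping, $U\le U_c$ | Exact, bounded, polynomial-time moments at all times |
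| Theorem (III) | Any $U$, any finite time | Exact, bounded weights |

TABLE I. Simulation methods for interacting bosons.

## V. EXAMPLES

### A. Networks of Kerr parametric oscillators

Take arbitrary coupling matrices $\omega$ and $\chi$, no coherent drive, and a vacuum initial state. Let the bath have $L=\gamma_0(\bar n+1)I$ and $G=\gamma_0\bar nI$. Case (a) holds with the single profile $I$ whenever

$$\gamma=\gamma_0-2\|\chi\|>0.$$

For one resonant mode, this is the entire region below the oscillation threshold.

We can take $\kappa=\gamma_0(2\bar n+1)+2\|\chi\|$ and $J=2\|\omega\|+2\kappa$, which give $\Delta=0$ and $R=1$. Then $U_c\ge\text{const}\times\gamma^7/(\kappa^5J)$, for any size and connectivity of the network.

The covariance variables are essential here. A bounded positive-$P$ distribution gives moments $\langle\hat a^{\dagger k}\hat a^k\rangle$ that grow at most exponentially in $k$. Even a thermal state has $k!\,\bar n^k$.

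### B. Driven Bose-Hubbard lattices

Consider a $d$-dimensional cubic lattice with bounded, finite-range quadratic couplings, bounded drive and net damping. Start from a product of Gaussian states with uniformly bounded parameters. For each site $l$, use the profile $w_j=e^{-\mu\,\mathrm{dist}(j,l)}$, with $\mu\le1$.

Bounding row and column sums gives $\Delta=O(\mu)$ and $J=O(1)$. The norms $\|f\|_*$ and $R_0$ are $O(\mu^{-d/2})$. All these bounds are uniform in $M$. Since $c$ does not depend on $\mu$, a fixed small $\mu$ ensures $\Delta\le c/16$.

Thus, for any hopping, drive and bath temperature, there is a threshold $U_c>0$ independent of lattice size. Below it, the number of trajectories needed for a given moment is independent of both size and time.

### C. Closed Bose gases

Let $C=D=0$ and $f=0$, and take an undisplaced thermal or squeezed initial state. In case (b), with the single profile $I$, we have $\kappa=1/T$, $\theta=\theta_0e^{-2}$ and $c=\theta/(4T)$. Theorems (I) and (II) then apply up to

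$$T=\text{const}\times\min\big[(U\|\omega\|)^{-1/2},\,U^{-1}\big],$$

where the constant depends only on $r_0$. For weak interactions this covers arbitrarily many tunnelling times, with a sampling error independent of $M$.

### D. Interactions that cannot be confined

Some restriction on the interaction is necessary. On a compact subset of phase space, the position kernels of the operators $\hat\Lambda$ are Gaussians with bounded coefficients. Any average with bounded weights is therefore an entire function of order at most two.

Under $\hat H=\hat x^m$, however, the vacuum evolves to a wave function proportional to $\exp(-itx^m-x^2/2)$. For $m=3$ or $4$ and $t>0$, this has order $m$. Theorem (III) consequently cannot extend to all cubic or quartic Hamiltonians.

## VI. CONCLUSION

For density-density interactions, boundary terms can be removed from the Gaussian representation by changing the noise. The resulting expansion is exact, with bounded weights, at any interaction strength and any finite time. With net damping and weak interactions, it has unit weights and a sampling error uniform in size and time. It then gives a polynomial-time algorithm in the presence of strong hopping, squeezing and thermal noise.

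The constants in Eq. (4.6) are very conservative. They lie far below the interaction strengths at which positive-$P$ simulations are used in practice [8], and we have made no numerical test of the method. Some dependence on the quadratic terms is to be expected, since sufficiently strong time-dependent Gaussian controls allow quantum computation with arbitrarily weak Kerr terms [10]. Nonlinear loss and more general number-conserving interactions remain open.

## APPENDIX A: FRESNEL AVERAGES

**Lemma (A1).** The function (3.2) satisfies $1/4\le P\le7/4$. The density $P/2\pi$ is normalized, and Eq. (3.3) holds.

**Proof:** The map $\psi$ takes the strip $|\mathrm{Im}\,z|<6$ conformally onto the unit disc, and $\psi(g)=e^{i\vartheta}$. Put $u=\pi z/24$. Since $|\cosh u|^2-|\sinh u|^2=\cos(2\,\mathrm{Im}\,u)$,

$$\frac{2|\psi|}{1-|\psi|}\le\frac{e^{2|u|}-1}{\cos(2\,\mathrm{Im}\,u)}.$$

On $\mathcal C_1$ we have $|\mathrm{Im}\,z|\le1$ and $|z|\le1+|\mathrm{Re}\,z|$. With $\beta=\pi/12$, the vertical and horizontal parts give

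$$|P-1|\le\frac{\sqrt{2/\pi}}{\cos\beta}\left[\frac{e^\beta-1}\beta-1+\frac{e^\beta}{1-\beta}-1\right]<\frac34.\tag{A1}$$

The same estimate shows that $P=1+2\,\mathrm{Re}\sum_{n\ge1}m_ne^{-in\vartheta}$ converges absolutely, where $m_n=\int_{\mathcal C_1}\varphi\psi^ndz$. Note that $m_0=1$. For a bounded analytic function $Y(\psi)=\sum Y_n\psi^n$ on the disc,

$$\int_0^{2\pi}Y(e^{i\vartheta})P\,\frac{d\vartheta}{2\pi}=\sum_{n\ge0}Y_nm_n=\int_{\mathcal C_1}\varphi(z)Y(\psi(z))\,dz.$$

Take $Y(\psi(z))=e^{ikz}$, which is bounded in the strip, and use Eq. (3.1). The case $k=0$ gives the normalization. ∎

**Lemma (A2).** Let two finite complex measures on continuous paths on $[0,t]$ satisfy Eq. (3.7), and let both be carried by paths of width at most $\delta'<\delta$. Let $\mathcal G$ be bounded and continuous in the supremum norm on paths of width below $\delta$, and analytic in finite-dimensional directions. Then $\mathcal G$ has the same integral under both measures.

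**Proof:** Piecewise linear interpolations converge uniformly and do not increase the width. By dominated convergence, it suffices to treat a bounded analytic function $\mathcal G(z)$ of finitely many path values. Its domain is $\mathbb R^n+i\mathcal B$, with $\mathcal B$ open and convex. The measures are carried by $\mathbb R^n+i\mathcal B'$, with $\mathcal B'\subset\mathcal B$ compact.

The function $\mathcal G_m(z)=\mathcal G(z)e^{-z\cdot z/m}$ decays rapidly in the real directions. Shifting the contour slightly beyond $\mathcal B'$ shows that its Fourier transform obeys

$$|\widetilde{\mathcal G}_m(k)|\sup_{y\in\mathcal B'}e^{-k\cdot y}\le\text{const}\times e^{-\varepsilon|k|}$$

for some $\varepsilon>0$. Thus $\mathcal G_m(z)=\int\widetilde{\mathcal G}_m(k)e^{ik\cdot z}dk$ converges absolutely and uniformly where the measures are carried. By Fubini's theorem and Eq. (3.7), the two integrals of $\mathcal G_m$ agree. Let $m\to\infty$, again by dominated convergence. ∎

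## APPENDIX B: BOUNDED TRAJECTORIES

**Lemma (B).** In case (a) or (b), suppose $\Delta\le c/16$. Suppose also that $U\le c/(32\bar\nu)$, or that $\Phi$ is omitted. Add measurable forcing terms $e_Z\,dt$ and $e_b\,dt$ to Eq. (4.1), each with $\|\cdot\|_*\le c/32$. For every noise path of width below $\delta$, the solution exists throughout the time interval. It obeys the bounds in Eq. (4.7), and $\|b\|_*\le2R$.

**Proof:** *Linearization.* We use the standard linear form of a Riccati equation [21]. Substitution shows that the system

$$\begin{aligned}dp&=\big[(K+i\Phi)p+(D+e_Z)q+f+e_b\big]dt+i\,d\Theta\,p,\\dq&=\big[-Cp+(-K^\dagger+i\Phi)q+f\big]dt+i\,d\Theta'q\end{aligned}\tag{B1}$$

maps the plane $p=Z(0)q+b(0)$ onto the plane $p=Z(t)q+b(t)$. We will bound the form $Q=|p|^2-(1-\theta)|q|^2$ on this plane.

*Unperturbed flow.* First keep only $K$, $C$ and $D$, and put $s=p-q$. Equation (2.7) gives

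$$\frac d{dt}(|p|^2-|q|^2)=-s^\dagger Ss,\qquad\frac d{dt}|q|^2=-2\,\mathrm{Re}\,q^\dagger Cs-q^\dagger\Gamma q.\tag{B2}$$

We claim that

$$\dot Q+\ell Q\le-c(|p|^2+|q|^2)\tag{B3}$$

for a suitable rate $\ell$.

In case (a), take $\ell=\theta\gamma=6c$. Using $Q=|s|^2+2\,\mathrm{Re}\,q^\dagger s+\theta|q|^2$ and $\gamma\le\kappa$, we find

$$\dot Q+\ell Q\le-(1-\theta)\gamma(|s|^2+\theta|q|^2)+4\theta\kappa|q||s|.$$

Since $\theta\le\gamma^2/(32\kappa^2)\le1/32$, the last term is at most $\gamma|s|^2/2+\theta\gamma|q|^2/4$. The total is at most $-\theta\gamma(|s|^2+|q|^2)/2$. Equation (B3) follows from $|p|^2+|q|^2\le3(|s|^2+|q|^2)$.

In case (b), replace $\theta$ in $Q$ by $\theta_t=\theta_0e^{-2\kappa t}\ge\theta$, and take $\ell=-\theta_t\kappa$. Since $2C=S+\Gamma$,

$$\dot Q=-s^\dagger Ss-\theta_t\mathrm{Re}\,q^\dagger Ss-\theta_t\mathrm{Re}\,q^\dagger\Gamma p-2\kappa\theta_t|q|^2.$$

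The first two terms total at most $\theta_t\kappa|q|^2/4$, because $S\ge0$. The third is at most $\theta_t\kappa(|p|^2+|q|^2)/2$. Also $\ell Q\le\theta_t\kappa(|q|^2-|p|^2)$. Adding these bounds gives Eq. (B3).

*Full flow.* Work up to the first time that the solution leaves $\|Z\|_*<1$ or has $\max_j|\nu_j|=2\bar\nu$. Until then, $\|\Phi\|\le c/16$.

Decompose $\mathrm{Im}\,\Theta=\eta+\zeta$ and $\mathrm{Im}\,\Theta'=\eta'+\zeta'$ as in Eq. (3.8). For a fixed profile, evaluate $Q$ on $\bar p=we^\eta p$ and $\bar q=we^{\eta'}q$. Since $|\bar p|=|we^{-\zeta}e^{-i\Theta}p|$, and similarly for $\bar q$, this $Q$ is absolutely continuous. The real noise cancels from its derivative.

That derivative is the unperturbed one, with the following changes:

- Each $A=K,K^\dagger,C,D$ is conjugated by $w$ and multiplied on both sides by exponentials of $\eta$ or $\eta'$. This changes it by at most $(e^{2\delta}-1)\|A\|_*+\|wAw^{-1}-A\|$.
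- There are diagonal terms of norm at most $\delta J+\|\Phi\|$.
- There is a forcing matrix of norm at most $e^{2\delta}c/32$.

Here $\delta\le\theta/8\le1/16$, so $e^{2\delta}-1\le3\delta$. These changes contribute at most

$$2\Big(4\delta J+\Delta+\|\Phi\|+\frac c{16}\Big)(|\bar p|^2+|\bar q|^2)\le\frac c2(|\bar p|^2+|\bar q|^2).$$

The terms $f$ and $e_b$ contribute at most

$$2e^\delta F(|\bar p|+|\bar q|)\le\frac c2(|\bar p|^2+|\bar q|^2)+\frac{6F^2}c.$$

Combining these with Eq. (B3) gives $\dot Q+\ell Q\le6F^2/c$.

*Bounds.* Initially,

$$Q\le\max_x\big[(r_0x+R_0)^2-(1-\theta)x^2\big]\le R_0^2/\theta,$$

with $\theta_0$ in place of $\theta$ in case (b). In case (a), $\ell=6c$. In case (b), $\int|\ell|\,dt\le1/4$. Gronwall's inequality gives $Q\le R^2$ in both cases. Hence, for all $q$,

$$|we^\eta(Zq+b)|^2\le(1-\theta)|we^{\eta'}q|^2+R^2.$$

Setting $q=0$ gives $\|b\|_*\le e^\delta R$. Letting $|q|\to\infty$ gives

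$$\|Z\|_*\le e^{2\delta}\sqrt{1-\theta}\le e^{-\theta/4}\le1-\theta/5.$$

The Neumann series bounds both $\|\sigma\|_*$ and $\|\sigma^N\|_*$ by $5/\theta$, and so $\|\alpha\|_*\le6R/\theta$. Equation (2.2) then gives $|\nu_j|\le\bar\nu$. The stopping time is never reached, and the solution continues throughout the interval. ∎

## APPENDIX C: SOLUTIONS OF THE MASTER EQUATION

**Lemma (C).** Let $\hat\rho(0)$ be a density operator with all norms (2.4) finite. Then Eq. (2.5) has exactly one solution differentiable in these norms. It is the limit of the number-truncated solutions.

**Proof:** Let $\hat Y$ be a difference of two solutions. The Hamiltonian does not change $\|\hat Y\|_2$. For a jump operator $\hat O$,

$$\mathrm{Tr}[\hat Y^\dagger\hat O\hat Y\hat O^\dagger]=\mathrm{Tr}[(\hat O^\dagger\hat Y)^\dagger\hat Y\hat O^\dagger]=\mathrm{Tr}[(\hat Y\hat O)^\dagger\hat O\hat Y].$$

Applying Cauchy-Schwarz to both forms and averaging gives

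$$2\,\mathrm{Re\,Tr}[\hat Y^\dagger\hat O\hat Y\hat O^\dagger]-\|\hat O\hat Y\|_2^2-\|\hat Y\hat O^\dagger\|_2^2\le[\hat O,\hat O^\dagger]\,\|\hat Y\|_2^2.$$

The left side is the contribution of $\hat O$ to $d\|\hat Y\|_2^2/dt$. The commutator is a number, so Gronwall's inequality gives $\hat Y=0$.

For existence, project the Hamiltonian, jump operators and initial state onto $\hat N\le N_c$. The interaction commutes with $\hat N$. The commutator of $(\hat N+1)^k$ with a term of degree $m\le2$ is a band matrix with entries of order $N^{k-1+m/2}$. Hence

$$\frac d{dt}\langle(\hat N+1)^k\rangle\le\text{const}\times\langle(\hat N+1)^k\rangle,$$

uniformly in $N_c$. The truncated solutions are thus bounded and equicontinuous in every norm (2.4) on finite intervals, and so are precompact. Each limit point is a density-operator solution. Uniqueness gives convergence. ∎

## APPENDIX D: DISCRETIZATION

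Let $\mathcal G$ be the estimator of a moment of order $k$ at time $t$. By Lemma (B), $|\mathcal G|\le O_k$ on a complex neighborhood of the sampled paths. The Schwarz lemma turns this into error bounds that do not grow with time.

*Noise truncation.* Stop the series (3.4) at level $j$ in each block. This is a piecewise linear interpolation, so the width remains at most $\delta/2$. Let $\varrho$ be the supremum of the omitted part. Multiplying that part by a complex number $z$ keeps the width below $\delta$ for $|z|<\delta/(2\varrho)$. The Schwarz lemma then bounds the change in $\mathcal G$ by $4O_k\varrho/\delta$. This bound is trivial if $\varrho\ge\delta/2$.

The $L^3$ estimate of Section III B gives

$$\langle\varrho\rangle\le\text{const}\times\sqrt{U/J}\,[M(1+Jt)]^{1/3}\,2^{-j/6}.$$

A polynomial number of coefficients therefore makes this error smaller than $\epsilon/6$.

*Integration.* The truncated noise has a finite maximum slope $\dot\xi_{\max}$, whose second moment is polynomially bounded. Apply Euler's method to Eq. (4.1), with steps of length at most $h$ aligned with the corners of the noise. On the set $\|Z\|_*\le1-\theta/10$, $\|b\|_*\le3R$, the vector field and its Lipschitz constant are $O(1+\dot\xi_{\max})$ in the norms (4.2).

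The Euler polygon thus solves Eq. (4.1) exactly, with forcing terms of norm $e=O(h(1+\dot\xi_{\max})^2)$. If $e\le c/32$, Lemma (B) and induction over the steps keep the polygon within the bounds (4.7).

Multiply the forcing by $z$. Lemma (B) still applies for $|z|\le c/(32e)$, so the Schwarz lemma bounds the integration error by $64O_ke/c$. A step length proportional to $\epsilon/(1+\dot\xi_{\max})^2$ makes this smaller than $\epsilon/6$. Each step costs $O(M^3)$ operations.

*Sampling.* Each coefficient $g$ is obtained by rejection from a uniform angle, since $1/4\le P\le7/4$. The integrand in Eq. (3.2) is piecewise smooth and decays exponentially, uniformly in $\vartheta$. Quadrature therefore gives $P$ to any inverse-polynomial accuracy in polynomial time. Summing the total-variation errors over the polynomially many coefficients makes the remaining bias smaller than $\epsilon/6$. The approximate samples still have $\mathrm{Im}\,g=\pm6$ and exponential tails, so all the bounds above are preserved.
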